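\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\uvol}{\overline{\mathrm{vol}}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{$p$-adic integral geometry of arbitrary sets}
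\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $p$-adic Integral Geometry Formula is the equality case of an inequality valid for any two compact sets of finite volume, of any real dimensions, over any nonarchimedean local field. When volume is measured by packing measure, equality holds exactly for rectifiable sets. In complementary dimensions we also obtain the sharp Crofton inequality for Hausdorff measure, and we apply it to the zeroes of random Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

Kulkarni and Lerario \cite{KL} computed the average volume of the intersection of two $p$-adic algebraic sets in random position. Both sides of their formula make sense for sets with no algebraic or smooth structure. In this paper we determine how the two sides compare for such sets, and when they agree. We first recall the situation over the reals.

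\subsection{The classical picture}
Poincar\'e's formula for two submanifolds of a sphere or of a real projective space \cite{Howard} extends to rectifiable sets \cite[3.2.48]{Federer}. If $A\subset\mathbb{R}^n$ only has finite $a$-dimensional Hausdorff measure, the average number of its points on an $(n-a)$-plane is at most the value given by Crofton's formula, with equality exactly when $A$ is rectifiable. The reason is the Besicovitch--Federer theorem \cite[3.3.13]{Federer}: almost every plane misses the unrectifiable part of $A$. For two general sets there are estimates for the dimensions and capacities of the intersections, going back to Mattila \cite{Mattila84}.

\subsection{$p$-adic Integral Geometry without smoothness}
Let $K$ be a nonarchimedean local field of any characteristic, with ring of integers $R$, uniformizer $\varpi$ and residue field $\F=\F_q$. Put $\e=|\varpi|=q^{-1}$. The reader may think of $K=\Qp$. We give $K^n$ the maximum norm, and $\P^n=\P^n(K)$ the metric $|\hat x\wedge\hat y|$, where $\hat x,\hat y$ are representatives of norm one. The group $G=\GL_{n+1}(R)$ acts by isometries and carries its Haar probability measure.

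Let $N_m(A)$ be the number of balls of radius $\e^m$ that meet $A$, that is, the number of points of $A$ modulo $\varpi^m$. For real $s\ge0$ set
\[
\uvol_s(A)=\limsup_{m\to\infty}\frac{N_m(A)}{q^{ms}},\qquad [s]=\frac{1-\e^{s+1}}{1-\e}.
\]
When the limit exists it is the volume $\vol_s(A)$ of \cite{Serre,Oesterle,KL}. For integer $s$ we have $[s]=\vol_s(\P^s)$. The main theorem of \cite{KL} states that, for algebraic sets $A,B\subset\P^n(\Qp)$ of dimensions $a,b$ and for $k=a+b-n$,
\begin{equation}\label{eq:KL}
\int_G\frac{\vol_k(A\cap gB)}{[k]}\,dg=\frac{\vol_a(A)}{[a]}\cdot\frac{\vol_b(B)}{[b]}.
\end{equation}
On algebraic sets $\vol_s$ agrees with the Hausdorff measure $\Ha^s$.

B\"urgisser, Kulkarni and Lerario \cite{BKL} extended \eqref{eq:KL} to analytic submanifolds of homogeneous spaces, for $K$ of characteristic zero. Local Crofton formulas for definable sets are proved in \cite{CCL,Forey}. All these results concern sets that are smooth almost everywhere. We stay in projective space and drop that assumption.

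\begin{theorem}[Integral Geometry Inequality]\label{thm:A}
Let $0\le a,b\le n$ be real numbers with $k=a+b-n\ge0$. For any compact sets $A,B\subset\P^n$ with $\uvol_a(A)$ and $\uvol_b(B)$ finite,
\[
\int_G\frac{\Ha^k(A\cap gB)}{[k]}\,dg\le\frac{\uvol_a(A)}{[a]}\cdot\frac{\uvol_b(B)}{[b]}.
\]
\end{theorem}

Adding a countable set can increase $\uvol_a$, so we discuss equality in terms of a countably additive notion of size, the packing measure $\Pa^s$ (see Section~\ref{sec:measures}).

For an integer $a$, call a compact set $F\subset K^n$ a \emph{$C^1$ piece of dimension $a$} if for each $x\in F$ there is an $a$-dimensional subspace $T_x$ such that
\[
\dist(y-z,T_x)=o(|y-z|)\qquad\text{as } y,z\to x\text{ in }F.
\]
This notion is preserved by analytic changes of coordinates, so it makes sense in $\P^n$. A set is \emph{$\Pa^a$-rectifiable} (respectively \emph{$\Ha^a$-rectifiable}) if countably many such pieces cover it up to a $\Pa^a$-null (respectively $\Ha^a$-null) set.

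\begin{theorem}[The case of equality]\label{thm:B}
Let $0<a,b<n$ be real numbers with $k=a+b-n\ge0$. Let $A,B\subset\P^n$ be Borel sets with $\Pa^a(A)$ and $\Pa^b(B)$ positive and finite. Then
\[
\int_G\frac{\Ha^k(A\cap gB)}{[k]}\,dg\le\frac{\Pa^a(A)}{[a]}\cdot\frac{\Pa^b(B)}{[b]}.
\]
Equality holds if and only if $a,b$ are integers, $A$ is $\Pa^a$-rectifiable and $B$ is $\Pa^b$-rectifiable.
\end{theorem}

Analytic submanifolds and algebraic sets of dimension $a$ are $\Pa^a$-rectifiable, and $\Pa^a=\Ha^a$ on all $\Pa^a$-rectifiable sets. So Theorem~\ref{thm:B} contains \eqref{eq:KL}, extends it to $C^1$ sets and to positive characteristic, and gives its converse.

In complementary dimensions, if one of the sets is rectifiable, the other need only have finite Hausdorff measure.

\begin{theorem}[Crofton inequality]\label{thm:C}
Let $a,b$ be positive integers with $a+b=n$. Let $B\subset\P^n$ be a $\Pa^b$-rectifiable Borel set of positive and finite measure, for example $B=\P^b$. For every Borel set $A\subset\P^n$ with $\Ha^a(A)<\infty$,
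\[
\int_G\#(A\cap gB)\,dg\le\frac{\Ha^a(A)}{[a]}\cdot\frac{\Ha^b(B)}{[b]},
\]
with equality if and only if $A$ is $\Ha^a$-rectifiable.
\end{theorem}

The next two examples show that neither restriction in Theorem~\ref{thm:C} can be dropped in general.

\begin{example}[Two unrectifiable sets]
In the ball $\varpi R^2\subset\P^2$, let $A$ consist of the points whose $\varpi$-adic digits vanish in even positions, and $B$ of those whose digits vanish in odd positions. If $g$ preserves this ball, exactly one ball of each radius meets both $A$ and $gB$. Hence $\int_G\#(A\cap gB)\,dg=\e^2/[2]$, which exceeds $\e^2/[1]^2$. On the other hand
\[
\Ha^1(A)\le\liminf_m\e^mN_m(A)=\e,\qquad \Ha^1(B)\le\uvol_1(B)=\e.
\]
So Theorem~\ref{thm:C} fails for general $B$. Moreover, neither upper limit in Theorem~\ref{thm:A} can be replaced by a lower limit.
\end{example}

\begin{example}[Subfields]
Let $K$ be a ramified quadratic extension of $K_0$. In the metric of $K$ we have $\Ha^s(\P^{2s}(K_0))=[2s]$. Almost every hyperplane meets $A=\P^4(K_0)\subset\P^4$ in a $K_0$-plane. With $a=2$, $b=3$ and $k=1$ this gives
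\[
\int_G\frac{\Ha^1(A\cap g\P^3)}{[1]}\,dg=\frac{[2]}{[1]}>\frac{[4]}{[2]}=\frac{\Ha^2(A)}{[2]},
\]
because $[2]^2-[1][4]=\e^2-\e^4-\e^5>0$. So Theorem~\ref{thm:C} does not extend to $k>0$.

Note also that $\P^2(K_0)\subset\P^2$ meets every line. Its $1$-dimensional density oscillates between $\e$ and $1$, so it meets each one-dimensional $C^1$ piece in a null set. Unrectifiable sets therefore do contribute to the integrals above, and the classical argument cannot give Theorem~\ref{thm:C}.
\end{example}

A covering argument proves all three inequalities with $1/[n]$ in place of $[k]/([a][b])$. The work lies in obtaining the exact constant. The two main steps bound the mean of the \emph{reciprocal} of an $L^2$ energy: a coupling argument modulo $\varpi$ (Lemma~\ref{lem:finite}) and a supermartingale for the higher digits (Lemma~\ref{lem:super}).

The surrounding tools are adapted from real geometric measure theory. These are Eilenberg's inequality, density theorems, tangent measures in the sense of Preiss, and $L^2$ norms of projections; see \cite{Federer,Mattila}. Proposition~\ref{prop:BF} follows the plan of the Besicovitch--Federer theorem.

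\subsection{Applications}
Evans \cite{Evans} showed that a random combination of the Mahler polynomials $\binom t0,\dots,\binom td$ has on average $p^{\lfloor\log_pd\rfloor}/(1+p^{-1})$ zeroes in $\Zp$. This is deduced from \eqref{eq:KL} in \cite{KL}. In Section~\ref{sec:app} we replace polynomials by arbitrary Lipschitz functions. Evans' value turns out to be the largest one compatible with the Lipschitz constant of the Mahler basis.

\section{Preliminaries}

\subsection{Notation}
Balls are closed, and their radii are integer powers of $\e$. The \emph{children} of a ball of radius $r$ are its sub-balls of radius $\e r$. A bar on a vector, matrix or module denotes reduction modulo $\varpi$. Throughout, $k=a+b-n\ge0$, and we write:

\medskip
\begin{tabular}{rcl}
$|S|$ &--& the Haar measure of $S\subset K^d$, with $|R^d|=1$\\
$\E$ &--& the mean over a uniform $g\in\GL_n(R)$ or $\bar g\in\GL_n(\F)$\\
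$\pi_g$ &--& the map $K^{2n}\to K^n$, $(x,y)\mapsto x-gy$\\
$\sigma,\tau,\rho$ &--& the numbers $\e^{a+1},\e^{b+1},\e^{k+1}$\\
$\kappa$ &--& the number $(1-\sigma)(1-\tau)$\\
$c$ &--& the constant $[n][k]/([a][b])=(1-\e^{n+1})(1-\rho)/\kappa$
\end{tabular}

\subsection{Measures and densities}\label{sec:measures}
The Hausdorff measure $\Ha^s$ is defined by covers with balls, a ball of radius $r$ having weight $r^s$. Let $\Pa^s_0(S)$ be the limit, as $\delta\to0$, of the supremum of $\sum r_i^s$ over families of disjoint balls centered in $S$ with radii $r_i\le\delta$. Then $\Pa^s(S)$ is the infimum of $\sum\Pa_0^s(S_i)$ over countable covers of $S$. Both $\Ha^s$ and $\Pa^s$ are Borel regular measures, and $\Ha^s\le\uvol_s\le\Pa_0^s$ on bounded sets.

Near each of its points $x$, a $C^1$ piece of dimension $a$ is mapped isometrically into $T_x\cong K^a$ by any linear projection onto $T_x$. So on such a piece $\Ha^a=\Pa^a$ is locally Haar measure.

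Covering a product by products of balls of equal radius gives
\begin{equation}\label{eq:product}
\Ha^{a+b}(A\times B)\le\liminf_{m}\frac{N_m(A)N_m(B)}{q^{m(a+b)}},\qquad
\Ha^{a+b}(A\times B)\le\Ha^a(A)\,\Pa^b(B),
\end{equation}
the second when both factors are finite. (Prove it first with $\uvol_b(B)$, then sum over a cover of $B$.)

Every finite Borel measure satisfies the Lebesgue differentiation theorem along balls, by martingale convergence. The upper and lower \emph{$s$-densities} of a measure $\nu$ at $x$ are the upper and lower limits of $\nu(B(x,r))/r^s$ as $r\to0$. The following lemma is standard; compare \cite[Chapter 6]{Mattila}.

\begin{lemma}\label{lem:density}
Let $S$ be a Borel set. If $\Ha^s(S)<\infty$, then $\Ha^s|_S$ has upper $s$-density $1$ almost everywhere. If $\Pa^s(S)<\infty$, then $\Pa^s|_S$ has lower $s$-density at least $1$ almost everywhere.
\end{lemma}

\begin{proof}
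In a family of balls of bounded radius, the maximal ones are disjoint and have the same union. For a finite measure $\nu$ and a Borel set $F$ this gives three implications.
\begin{itemize}
\item If the upper density exceeds $t$ on $F$, then $\nu(F)\ge t\Ha^s(F)$.
\item If the upper density is less than $t$ on $F$, then $\nu(F)\le t\Ha^s(F)$.
\item If the lower density is less than $t$ on $F$, then $\nu(F')\le t\Pa_0^s(F')$ for all $F'\subset F$, and so $\nu(F)\le t\Pa^s(F)$.
\end{itemize}
Apply these to the two measures in the statement.
\end{proof}

\subsection{From projective to affine space}
For compact $A,B\subset K^n$ put
\[
I(A,B)=\E\int_{K^n}\Ha^k\bigl(A\cap(gB+z)\bigr)\,dz.
\]
The integrand is Borel in $(g,z)$. Indeed balls are open, so the infimum over covers by balls of radius at most $\delta$ is upper semicontinuous. The same applies in $\P^n$.

\begin{lemma}\label{lem:affine}
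There are analytic embeddings $\phi_\ell\colon\P^n\to K^n$, indexed by $\ell\in R^n$, which map the balls of radius $\e$ isometrically onto disjoint balls of radius $\e$, and such that for all compact $A,B\subset\P^n$
\[
\int_G\Ha^k(A\cap\gamma B)\,d\gamma=\frac1{[n]}\int_{R^n}I(\phi_0A,\phi_\ell B)\,d\ell.
\]
Moreover, if $A,B\subset\P^n$ are any sets with $\Ha^{a+b}(A\times B)=0$, then $\Ha^k(A\cap\gamma B)=0$ for almost all $\gamma$.
\end{lemma}

\begin{proof}
The group $G$ permutes the $q^n[n]$ balls of radius $\e$ transitively. One of them is $O=\{[1:y]:y\in\varpi R^n\}$. A uniform element of its stabilizer is
\[
t\begin{pmatrix}1&\ell\\ z&z\ell+g\end{pmatrix},
\]
where $t\in R^\times$, $z\in\varpi R^n$, the row $\ell\in R^n$ and $g\in\GL_n(R)$ are independent and uniform. It acts on $O$ by $y\mapsto z+g\phi_\ell(y)$, where $\phi_\ell(y)=y/(1+\ell y)$ is an isometry of $\varpi R^n$. This proves the formula for $A,B\subset O$.

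On any other ball of radius $\e$, define $\phi_\ell$ by moving the ball to $O$ with a fixed element of $G$, applying the map above, and translating so that the images are disjoint. The formula follows, because both sides are additive in $A$ and in $B$, and $I$ is translation invariant.

For the last claim, cover $A\times B$ by products $C_i\times C_i'$ of balls of radius $r_i\le\delta<1$. The balls $C_i$ with $C_i=\gamma C_i'$ cover $A\cap\gamma B$. The mean of $\sum r_i^k\mathbf 1_{C_i=\gamma C_i'}$ is $\sum r_i^{a+b}/[n]$. Let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

A Borel set of finite measure is a countable disjoint union of compact sets, together with a null set. If it is rectifiable, the compact sets can be taken to be $C^1$ pieces. By \eqref{eq:product} and Lemma~\ref{lem:affine}, the null sets contribute nothing in Theorems~\ref{thm:B} and~\ref{thm:C}.

It therefore suffices to prove the \emph{affine forms} of the three theorems. In these, $A,B\subset K^n$ are compact, any set assumed rectifiable is a $C^1$ piece, and $I(A,B)$ is compared with $c$ times the product of the sizes of $A$ and $B$.

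\section{Volumes of slices}

\subsection{The density of the slices}
Fix compact sets $A,B\subset K^n$ and put $E=A\times B$. The fiber $E\cap\pi_g^{-1}(z)$ is isometric to $A\cap(gB+z)$. For Borel $S\subset E$ define
\[
\iota_g(S)=\int_{K^n}\Ha^k\bigl(S\cap\pi_g^{-1}(z)\bigr)\,dz .
\]
Since $\pi_g$ maps balls onto balls of the same radius, the covering argument above gives $\iota_g\le\Ha^{a+b}$.

Call a pair of finite measures $\alpha$ on $A$ and $\beta$ on $B$ \emph{dominating} if $\Ha^{a+b}|_E\le\mu:=\alpha\times\beta$. It is enough to check this on balls. For such a pair almost all fibers have finite $\Ha^k$ measure, so the integrand above is measurable by a monotone class argument. For $w\in E$ put
\[
J_w(g)=\limsup_{r\to0}\frac{\iota_g(B(w,r))}{\mu(B(w,r))}\in[0,1].
\]
This function is jointly Borel, and it is the density of $\iota_g$ with respect to $\mu$. Thus
\begin{equation}\label{eq:IJ}
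I(A,B)=\int_E\E J_w\,d\mu(w).
\end{equation}

For $w=(x,y)$, the \emph{blow-ups} are the measures on $R^n$ and $R^{2n}$ given by
\[
\alpha_{x,m}(S)=q^{ma}\alpha(x+\varpi^mS),\qquad\beta_{y,m}(S)=q^{mb}\beta(y+\varpi^mS),\qquad\mu_{w,m}=\alpha_{x,m}\times\beta_{y,m}.
\]
A \emph{limit} of blow-ups means a weak limit along a subsequence.

\begin{definition}
A measurable function $J\ge0$ on $\GL_n(R)$ is \emph{admissible} for a measure $\nu$ on $R^{2n}$ if, for almost all $g$,
\begin{equation}\label{eq:adm}
J(g)\,\nu\bigl(C\cap\pi_g^{-1}\Delta\bigr)\le r^k|\Delta|
\end{equation}
for all balls $C\subset R^{2n}$ and $\Delta\subset K^n$, where $r$ is the radius of $C$.
\end{definition}

\begin{lemma}\label{lem:blowup}
Let $(\alpha,\beta)$ be dominating. The following hold for $\mu$-almost every $w=(x,y)$.
\begin{enumerate}
\item If $\E J_w>0$, then the measures $\mu_{w,m}$ have bounded mass, and $J_w$ is admissible for each of their limits.
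\item If $\alpha$ has lower $a$-density at least $1$ almost everywhere, then each limit of $\alpha_{x,m}$ has $0$ in its support, and gives mass at least $r^a$ to every ball of radius $r\le1$ meeting its support.
\item If $\alpha$ has upper $a$-density at most $1$ almost everywhere, then each limit of $\alpha_{x,m}$ gives mass at most $r^a$ to every ball of radius $r$.
\end{enumerate}
The analogues of (2) and (3) hold for $\beta$.
\end{lemma}

\begin{proof}
Fix $g$ and $\delta>0$. Let $F_i$ be the set of $w\in E$ such that, for all $r\le\e^i$, the fiber through $w$ has $\Ha^k$ measure at most $(1+\delta)r^k$ in $B(w,r)$. By Lemma~\ref{lem:density} applied to the fibers, the sets $F_i$ cover $\iota_g$-almost all of $E$. For a ball $C$ of radius $r\le\e^i$ we have
\[
\iota_g(F_i\cap C\cap\pi_g^{-1}\Delta)\le(1+\delta)r^k|\Delta|.
\]
At $\mu$-almost every $w\in F_i$, the total variation of $\iota_g|_{F_i}-J_w(g)\mu$ on $B(w,r)$ is $o(\mu(B(w,r)))$. If $J_w(g)>0$, it follows that $\mu(B(w,r))=O(r^{a+b})$. Rescaling and letting $\delta\to0$, we get
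\[
\limsup_m J_w(g)\,\mu_{w,m}(C\cap\pi_g^{-1}\Delta)\le r^k|\Delta|
\]
for all $C$ and $\Delta$, at almost every such $w$. These are Borel conditions on $(g,w)$, and the sets $C\cap\pi_g^{-1}\Delta$ are open and closed. Fubini's theorem gives (1).

For (2) and (3), almost every $x$ is a density point of a set on which the assumed bound holds, up to a factor $1\pm\delta$, at all radii below some $r_0$. If a ball $C$ has positive mass in the limit, then $x+\varpi^mC$ meets this set for all large $m$ in the subsequence. So the bound passes to $C$. The claim about $0$ follows from the lower density at $x$.
\end{proof}

\subsection{Rectifiable sets}
For subspaces $V,V'\subset K^n$ of dimensions $a,b$ put
\[
\Jac_{V,V'}(g)=\bigl|(V\cap R^n)+g(V'\cap R^n)\bigr|.
\]
This is the largest absolute value of an $n\times n$ minor of the matrix formed by bases of the two modules. It is continuous in $g$. It is nonzero exactly when $V+gV'=K^n$, which holds for almost all $g$. Its mean does not depend on $V$ and $V'$.

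\begin{proposition}\label{prop:smooth}
We have $\E\Jac_{V,V'}=c$. If $A,B$ are $C^1$ pieces of dimensions $a,b$, then $I(A,B)=c\,\Ha^a(A)\Ha^b(B)$.
\end{proposition}

\begin{proof}
Locally $A$ and $B$ are isometric to subsets of $K^a$ and $K^b$. So $\Ha^{a+b}|_E=\Ha^a|_A\times\Ha^b|_B$, and we take this measure as $\mu$.

Let $w=(x,y)$ and $T=T_x\times T_y$, and suppose that $\pi_g(T)=K^n$. Choose a linear projection $\Phi$ of $K^{2n}$ onto $T$ with $\pi_g\Phi=\pi_g$. It is an isometry on a neighborhood of $w$ in $E$. For $S$ in this neighborhood, Fubini's theorem on $T$ gives
\[
\iota_g(S)=\int\Ha^k\bigl(\Phi S\cap\pi_g^{-1}(z)\bigr)\,dz=\Jac_{T_x,T_y}(g)\,\Ha^{a+b}(S).
\]
Hence $J_w=\Jac_{T_x,T_y}$ almost everywhere. By \eqref{eq:IJ} we get the formula with the constant $\E\Jac_{V,V'}$. To identify this constant, apply Lemma~\ref{lem:affine} to $\P^a$ and $\P^b$, which almost surely meet in a $k$-plane. The result is $[k]=[a][b]\,\E\Jac_{V,V'}/[n]$.
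\end{proof}

\section{The integral geometry inequality}

\subsection{An inequality modulo $\varpi$}
For a function $f$ on $\F^n$ write
\[
\langle f\rangle=\sum_xf(x)-\e f(0).
\]
Recall that $f$ is \emph{positive definite} if its Fourier transform is nonnegative. We use three standard facts. Products of positive definite functions are positive definite. The sum of a nonnegative positive definite function over a coset of a subgroup is at most its sum over the subgroup. If $f$ is positive definite and $f(x)=f(0)$, then $x$ is a period of $f$.

\begin{lemma}\label{lem:finite}
Let $f,f'$ be nonzero, nonnegative and positive definite on $\F^n$. For $g$ uniform in $\GL_n(\F)$,
\[
\E\,\frac1{\langle(f\circ g)f'\rangle}\le\frac{q^n-\e}{\langle f\rangle\langle f'\rangle}.
\]
If equality holds and neither function is constant, then each is a multiple of the indicator function of a subspace.
\end{lemma}

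\begin{proof}
Write $\F^{n+1}=\F^n\oplus\F e$, and let $x\mapsto x^\flat$ be the projection to $\F^n$. For $\gamma\in\GL_{n+1}(\F)$ put
\[
T(\gamma)=\sum_{x\ne0}f((\gamma x)^\flat)f'(x^\flat).
\]
Call a hyperplane $H\subset\F^{n+1}$ \emph{allowed} if it contains neither $e$ nor $w:=\gamma^{-1}e$. Such hyperplanes exist. Each defines $g=g(\gamma,H)\in\GL_n(\F)$ by $gx^\flat=(\gamma x)^\flat$ for $x\in H$. The summand of $T$ is positive definite, and $H$ has $q$ cosets. Therefore
\begin{equation}\label{eq:T}
T(\gamma)\le q\sum_{x\in\F^n}f(gx)f'(x)-f(0)f'(0)=q\langle(f\circ g)f'\rangle.
\end{equation}

\emph{Claim. Let $u,v\ne0$, and let $\gamma$ be uniform subject to $\gamma v=u$. Then one can choose a random allowed $H$ so that $g(\gamma,H)$ is uniform.}

If $v\in\F e$ or $u\in\F e$, choose $H$ uniformly among the allowed hyperplanes. The stabilizer of $e$ then preserves the law of $(\gamma,H)$, acting on the right or on the left respectively. It surjects onto $\GL_n(\F)$, so $g$ is uniform.

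Otherwise $w$ is uniform outside $\F v$, and there are two cases.
\begin{itemize}
\item Suppose $w\notin\F e+\F v$, or equivalently $\gamma e\notin\F e+\F u$. Choose $H$ uniformly among the hyperplanes avoiding $e$, $v$ and $w$. Then $v-te\in H$ for some $t\ne0$, so $gv^\flat=(u-t\gamma e)^\flat\notin\F u^\flat$.
\item Suppose $w=s_1e+s_2v$, so that $s_1\ne0$. Pick $t\in\F$ with $s_1+ts_2\ne0$, and choose $H$ uniformly among the hyperplanes containing $v-te$ but not $e$. Then $H$ is allowed and $gv^\flat=(1+ts_2/s_1)u^\flat$. The multiplier is $1$ if $s_2=0$, which has conditional probability $1/q$. If $s_2\ne0$, it can be given any value in $\F^\times$. Since $1/q\le1/(q-1)$, we can pick $t$ at random, with law depending only on $(s_1,s_2)$, so that the multiplier is uniform on $\F^\times$.
\end{itemize}
The construction is invariant under the pointwise stabilizers of $\{e,u\}$ on the left and of $\{e,v\}$ on the right. So the law of $g$ is invariant under the stabilizers of $u^\flat$ on the left and of $v^\flat$ on the right. The second case has probability
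\[
\frac{q^2-q}{q^{n+1}-q}=\frac{q-1}{q^n-1}.
\]
With left invariance, this shows that $gv^\flat$ is uniform among the nonzero vectors. Right invariance then shows that $g$ is uniform. The claim is proved.

Now let $\gamma$ be uniform in $\GL_{n+1}(\F)$. Write $\mathbf 1_{T>0}=T/T$ and expand the numerator. Summing over $u,v\ne0$ with $f(u^\flat)f'(v^\flat)>0$, we get from \eqref{eq:T} and the claim
\[
1\ge\sum_{u,v}\frac{f(u^\flat)f'(v^\flat)}{q^{n+1}-1}\,\E\Bigl[\frac1{T}\Bigm|\gamma v=u\Bigr]
\ge\frac{q\langle f\rangle\cdot q\langle f'\rangle}{q^{n+1}-1}\;\E\frac1{q\langle(f\circ g)f'\rangle}.
\]
This is the inequality.

Suppose equality holds. Take $v=e$ and any nonzero $u\in\F^n$ with $f(u)>0$. Then \eqref{eq:T} is almost surely an equality, so all cosets of $H$ give the same sum. That is, $\sum_xf(gx+tu)f'(x)$ does not depend on $t\in\F$. Its mean over $g$ equals a constant plus
\[
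f(tu)\Bigl(f'(0)-\frac1{q^n-1}\sum_{x\ne0}f'(x)\Bigr).
\]
The bracket is positive because $f'$ is not constant. So $f(tu)=f(0)$ for all $t$, and $\F u$ consists of periods of $f$. Hence the support of $f$ is a subspace on which $f$ is constant. The same holds for $f'$ by symmetry.
\end{proof}

\subsection{The higher digits}\label{sec:digits}
In this subsection and in Proposition~\ref{prop:local}, $\alpha,\beta$ are nonzero finite measures on $R^n$, and $\mu=\alpha\times\beta$. For $j\ge0$, with the sum taken over the balls of radius $\e^j$, put
\[
u_j=\frac{q^{ja}}{\alpha(R^n)}\sum_C\alpha(C)^2,\qquad
f_j(\bar t)=\frac{q^{ja}}{\alpha(R^n)}(\alpha\times\alpha)\{x-x'\in\varpi^j(t+\varpi R^n)\}.
\]
Define $v_j$ and $f_j'$ in the same way from $\beta$ and $b$.

The function $f_j$ is a sum of autocorrelations, so it is positive definite. Its sum is $u_j$, and $f_j(0)=\e^au_{j+1}$. Thus
\[
\langle f_j\rangle=u_j-\sigma u_{j+1},\qquad\langle f_j'\rangle=v_j-\tau v_{j+1}.
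\]
Comparing a ball with its $q^n$ children gives
\begin{equation}\label{eq:ratios}
\sigma u_{j+1}\le\e u_j,\qquad\tau v_{j+1}\le\e v_j,\qquad\sigma v_j\le\rho v_{j+1}.
\end{equation}

Next, summing over the balls of radius $\e^j$ in $R^{2n}$, define
\[
Z_j(g)=\frac{q^{jk}}{\mu(R^{2n})}\sum_C\bigl\|(\pi_g)_*(\mu|_C)\bigr\|_{L^2}^2,
\]
\[
W_j=Z_j-\rho Z_{j+1},\qquad \oW_j(\bar g)=q^n\langle(f_j\circ\bar g)f_j'\rangle.
\]
A measure with no $L^2$ density has infinite norm, and we set $W_j=\infty$ when $Z_j=\infty$. Since $Z_{j+1}\le q^kZ_j$, we have $W_j>0$.

\begin{lemma}\label{lem:super}
We have $\E[1/W_j\mid\bar g]\le1/\oW_j(\bar g)$.
\end{lemma}

\begin{proof}
For integers $m_1,\dots,m_n\ge1$ let $\Lambda=\bigoplus_i\varpi^{m_i}R$ and
\[
Z=\frac{q^{j(a+b)+\sum m_i}}{\mu(R^{2n})}\,(\mu\times\mu)\bigl\{|w-w'|\le\e^j,\ \pi_g(w-w')\in\varpi^j\Lambda\bigr\}.
\]
Split $Z=Y+D$, where $Y$ counts the pairs with $|w-w'|=\e^j$ and $D$ counts the others. Put
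\[
W=Z-\e D=Y+(1-\e)D.
\]
These quantities are determined by the rows of $g$, the $i$th row being taken modulo $\varpi^{m_i}$. When all $m_i=1$ we have $W=\oW_j$. As all $m_i\to\infty$ we have $Z\to Z_j$ and $D\to\e^kZ_{j+1}$, so $W\to W_j$.

We increase the $m_i$ one at a time. By Fatou's lemma it suffices to show that $1/W$ is a supermartingale.

Condition on the digits revealed so far, increase $m_i$ by one, and denote the new quantities by primes. Both $Z$ and $D$ are normalized sums of squares of masses, and each mass is split into $q$ parts. So
\[
Z'\ge Z,\qquad D\le D'\le qD,\qquad Y'\le qY.
\]
The number $D'$ is already determined, because its pairs satisfy $|w-w'|\le\e^{j+1}$.

A pair $(x,y),(x',y')$ counted by $Y$ has $|y-y'|=\e^j$, because $\Lambda\subset\varpi R^n$. The new digit of the $i$th row is uniform in $\F^n$, so the pair survives with probability $\e$. Hence $\E Y'=Y$.

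Put $\delta=D'-D\ge0$. We have shown that
\[
W-\e\delta\le W'\le qW,\qquad\E W'=W+(1-\e)\delta.
\]
If $Y=0$, then $Y'=0$ and $W'\ge W$. Otherwise $W-\e\delta=Z-\e D'\ge Y>0$. Bounding $1/t$ by its chord on $[W-\e\delta,qW]$, we obtain
\[
\E\frac1{W'}\le\frac{(W-\e\delta)+qW-\E W'}{(W-\e\delta)\,qW}=\frac{qW-\delta}{(qW-\delta)W}=\frac1W.\qedhere
\]
\end{proof}

\subsection{Summing over scales}
Define weights, depending only on $\beta$, by
\[
\omega_0=\langle f_0'\rangle,\qquad\omega_j=\langle f_j'\rangle-\sigma\langle f_{j-1}'\rangle\quad(j\ge1).
\]
They satisfy
\begin{equation}\label{eq:weights}
\omega_j\ge\sigma\tau v_j>0,\qquad\sum_{j<L}\omega_j\ge\kappa\sum_{j<L-1}v_j .
\end{equation}
Indeed, \eqref{eq:ratios} gives $\omega_j\ge(1-\e-\rho+\sigma\tau)v_j$, and $\e+\rho\le1$. For the second bound use $\sum_{j<L}\omega_j\ge(1-\sigma)\sum_{j<L}\langle f_j'\rangle$ and $(1-\tau)v_{L-1}\ge\tau v_L$.

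\begin{proposition}\label{prop:local}
If $J$ is admissible for $\alpha\times\beta$, then for all $L\ge1$
\[
(\E J)\sum_{j<L}\omega_ju_j\le c\kappa L+2.
\]
\end{proposition}

\begin{proof}
We may assume $\E J>0$. Admissibility gives $JZ_j\le1$ and $Ju_jv_j\le1$ almost everywhere. Put $J_1=\E[J\mid\bar g]$, and read $J^2W_j$ as $0$ where $J=0$. Then
\begin{equation}\label{eq:chain}
\frac{(\E J)^2\langle f_j\rangle\langle f_j'\rangle}{1-\e^{n+1}}\le\frac{(\E J)^2}{\E[1/\oW_j]}\le\E[J_1^2\,\oW_j]\le\E[J^2W_j].
\end{equation}
The first inequality is Lemma~\ref{lem:finite}. The second is Cauchy--Schwarz. The third is conditional Cauchy--Schwarz combined with Lemma~\ref{lem:super}.

Where $J>0$ we have $\sum_{j<L}W_j\le Z_0+(1-\rho)\sum_{0<j<L}Z_j$. Therefore
\begin{equation}\label{eq:telescope}
\sum_{j<L}\E[J^2W_j]\le\bigl(1+(1-\rho)L\bigr)\E J.
\end{equation}
It follows that $(\E J)\sum_{j<L}\langle f_j\rangle\langle f_j'\rangle\le c\kappa L+1$. Finally,
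\begin{equation}\label{eq:abel}
\sum_{j<L}\omega_ju_j-\sum_{j<L}\langle f_j\rangle\langle f_j'\rangle=\sigma u_L\langle f'_{L-1}\rangle\le u_{L-1}v_{L-1}\le\frac1{\E J},
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a sequence of integers $m$ along which $\e^{ma}N_m(A\cap C)$ and $\e^{mb}N_m(B\cap C)$ converge for every ball $C$. The limits are additive, so they define finite measures $\alpha$ on $A$ and $\beta$ on $B$. By \eqref{eq:product} this pair is dominating.

Fix $L\ge2$. For $w=(x,y)$ in the support of $\mu$ let
\[
S_m(w)=\sum_{j<L}\omega_j(\beta_{y,m})\,u_j(\alpha_{x,m}).
\]
This is the mass of $\mu_{w,m}$ times a bounded, weakly continuous function of the two normalized blow-ups. By compactness, Lemma~\ref{lem:blowup}(1) and Proposition~\ref{prop:local}, we have
\[
\E J_w\le(c\kappa L+2)\liminf_m\frac1{S_m(w)}
\]
for almost every $w$.

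For a ball $P$ of radius $\e^m$ and $x\in P$, Cauchy--Schwarz gives
\[
u_j(\alpha_{x,m})\ge\frac{q^{(m+j)a}\alpha(P)}{N_{m+j}(A\cap P)}.
\]
Summing over $P$, we find
\[
\int\frac{d\alpha(x)}{u_j(\alpha_{x,m})}\le M_m:=\sup_{i\ge m}\frac{N_i(A)}{q^{ia}},\qquad
\int\frac{d\beta(y)}{v_j(\beta_{y,m})}\le M_m':=\sup_{i\ge m}\frac{N_i(B)}{q^{ib}}.
\]
By \eqref{eq:weights} and the convexity of $1/t$,
\[
\frac1{S_m}\le\frac{\sum_{j<L}\omega_j/u_j}{(\sum_{j<L}\omega_j)^2},\qquad
\frac1{\sum_{j<L}\omega_j}\le\frac{\sum_{j<L-1}1/v_j}{\kappa(L-1)^2}.
\]
Integrating first in $x$ and then in $y$ gives $\int S_m^{-1}d\mu\le M_mM_m'/(\kappa(L-1))$. By \eqref{eq:IJ} and Fatou's lemma,
\[
I(A,B)\le\frac{c\kappa L+2}{\kappa(L-1)}\,\uvol_a(A)\,\uvol_b(B).
\]
Now let $L\to\infty$.
\end{proof}

\section{The case of equality}

In this section $0<a,b<n$.

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:linalg}
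Let $V,V'$ be subspaces of dimensions $a,b$ of the $n$-space over a field. Let $\xi\notin V^\perp$ and $\eta\ne0$ be linear forms. Then there is an invertible $g$ such that $\xi\circ g=\eta$ and $V+gV'$ is the whole space. Over $K$, the function $\Jac_{V,V'}$ determines $V$ and $V'$.
\end{lemma}

\begin{proof}
Since $V'^\perp\ne0$, it has a complement not containing $\eta$. This complement has dimension $b\ge\dim V^\perp$. Let the transpose of $g$ send $V^\perp$ into it and send $\xi$ to $\eta$. This proves the first claim.

Let $(U,U')$ be another pair over $K$, with $U\ne V$. Take $\xi\in U^\perp\setminus V^\perp$ and $\eta\in U'^\perp$, both of norm one. In the affine space $\{g:\xi\circ g=\eta\}$, the set $\GL_n(R)$ is open and nonempty, and the condition $V+gV'=K^n$ is Zariski open and nonempty. At a common point, $\Jac_{U,U'}=0\ne\Jac_{V,V'}$. The case $U'\ne V'$ is symmetric.
\end{proof}

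For $\varphi\colon\F^{k+1}\to\F$ and $s\in\F^{k+1}$ put
\[
M_\varphi(s)=q^{-k}\max_{h\in\F}\#\{t:\varphi(t)-s\cdot t=h\}\in[1,q].
\]

\begin{lemma}\label{lem:affinefn}
Consider a nonempty family of functions $\varphi\colon\F^{k+1}\to\F$ which are not all affine with the same linear part. Then $M=\max_\varphi M_\varphi$ satisfies $\sum_s(1-1/M(s))\ge1$.
\end{lemma}

\begin{proof}
If two members are affine with different linear parts, then $M=q$ at two points, and $2(1-\e)\ge1$.

Otherwise some $\varphi$ is not affine. Let $M_\varphi$ attain its maximum $M_1$ at $s_1$. Choose $t_0$ outside a largest level set of $\varphi(t)-s_1\cdot t$. Let $q^kN(s)$ be the size of the level set of $\varphi(t)-s\cdot t$ through $t_0$. Each $t\ne t_0$ lies in this set for exactly $q^k$ values of $s$, so $\sum_s(N(s)-1)=q-1$. Also $N(s_1)\le q-M_1$. Hence
\[
\sum_s\Bigl(1-\frac1{M_\varphi(s)}\Bigr)\ge\frac1{M_1}\sum_{s\ne s_1}(M_\varphi(s)-1)\ge\frac1{M_1}\sum_{s\ne s_1}(N(s)-1)\ge1.\qedhere
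\]
\end{proof}

\subsection{Extremal measures are flat}

\begin{proposition}\label{prop:flat}
Let $\alpha,\beta$ be nonzero finite measures on $R^n$ with supports $X,X'$. Assume that every ball of radius $r\le1$ meeting $X$ has $\alpha$-mass at least $r^a$, and that every such ball meeting $X'$ has $\beta$-mass at least $r^b$. If $J$ is admissible for $\alpha\times\beta$, then $\E J\le c$.

If $\E J=c$, then $a,b$ are integers, and $X,X'$ are the intersections of $R^n$ with affine subspaces of dimensions $a,b$. In that case $\alpha=\Ha^a|_X$, $\beta=\Ha^b|_{X'}$, and $J=\Jac_{T,T'}$ almost everywhere, where $T,T'$ are the directions of these subspaces.
\end{proposition}

\begin{proof}
We have $u_j,v_j\ge1$, so \eqref{eq:weights} gives
\begin{equation}\label{eq:excess}
\sum_{j<L}\omega_ju_j\ge\kappa(L-1)+\kappa\sum_{j<L-1}(v_j-1)+\sigma\tau\sum_{j<L}(u_j-1).
\end{equation}
Proposition~\ref{prop:local} with $L\to\infty$ shows that $\E J\le c$. Assume from now on that $\E J=c$.

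\medskip
\emph{Step 1: the mean of $J$ on residue classes.}
By \eqref{eq:excess} and Proposition~\ref{prop:local}, $u_j\to1$ and $v_j\to1$. Sum \eqref{eq:chain} over $j<L$. By \eqref{eq:abel} and \eqref{eq:excess}, the left end is at least $c(1-\rho)L-O(1)$. By \eqref{eq:telescope}, the right end is at most $c(1-\rho)L+O(1)$. So all the gaps in \eqref{eq:chain} tend to zero as $j\to\infty$.

Let $(f,f')$ be a limit point of $(f_j,f_j')$, and put $\oW=q^n\langle(f\circ\bar g)f'\rangle$. Both functions have sum $1$, and $f(0)=\e^a$, $f'(0)=\e^b$. So neither is constant. They give equality in Lemma~\ref{lem:finite}. Hence $a,b$ are integers, and $f=\e^a\mathbf 1_{\bar V}$, $f'=\e^b\mathbf 1_{\bar V'}$ for subspaces $\bar V,\bar V'\subset\F^n$ of dimensions $a,b$.

Let $\cork\bar g$ be the codimension of $\bar V+\bar g\bar V'$. Then $\oW=q^{\cork\bar g}-\rho$ and $\E[1/\oW]=c/(1-\rho)$. Equality in Cauchy--Schwarz says that $J_1\oW$ is constant. Therefore
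\begin{equation}\label{eq:J1}
\E[J\mid\bar g]=\frac{1-\rho}{q^{\cork\bar g}-\rho}.
\end{equation}

\medskip
\emph{Step 2: the supports are graphs.}
Since $J\le1/(u_0v_0)\le1$, equation \eqref{eq:J1} shows that every class with $\cork\bar g=0$ contains a $g$ for which \eqref{eq:adm} holds with $J(g)=1$.

Let $C,C'$ be balls of radius $r$ meeting $X,X'$. Then \eqref{eq:adm} forces $\alpha(C)=r^a$ and $\beta(C')=r^b$. It also forces $\pi_g$ to map $\mu|_{C\times C'}$ to a uniform measure on a ball of radius $r$.

Identify the children of $C$ meeting $X$ with a set $S\subset\F^n$ of size $q^a$, and define $S'$ likewise. Then $x-\bar gy$ is equidistributed for $(x,y)\in S\times S'$. In terms of Fourier transforms,
\[
\widehat{\mathbf 1_S}(\xi)\;\overline{\widehat{\mathbf 1_{S'}}(\xi\circ\bar g)}=0\qquad\text{whenever }\xi\ne0\text{ and }\cork\bar g=0.
\]
As $S'\ne\F^n$, we have $\widehat{\mathbf 1_{S'}}(\eta)\ne0$ for some $\eta\ne0$. By Lemma~\ref{lem:linalg}, $\widehat{\mathbf 1_S}$ is supported in $\bar V^\perp$. So $S$ is a coset of $\bar V$. Symmetrically, $S'$ is a coset of $\bar V'$.

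Choose decompositions of $R$-modules $R^n=V\oplus U=V'\oplus U'$, with $V,V'$ lifting $\bar V,\bar V'$. The conclusion above holds in every ball. So $X$ and $X'$ are the graphs of $\e$-Lipschitz maps $\psi\colon V\to U$ and $\psi'\colon V'\to U'$, and $\alpha,\beta$ are the images of the Haar measures of $V,V'$.

\medskip
\emph{Step 3: classes of corank one.}
Fix a class $\bar g$ with $\cork\bar g=1$. Fix $e\in R^n$ with $\bar e\notin\bar V+\bar g\bar V'$. Fix a linear map $\lambda\colon R^n\to R^{k+1}$ which vanishes on $U'$ and whose reduction is bijective on $\bar V'\cap\bar g^{-1}\bar V$. We prove the following statement.

\begin{quote}
$(*)$ For every $g$ in this class there is $s_0\in R^{k+1}$ with the following property. If $(d,d')$ is a scalar multiple of a difference of two points of $X\times X'$, and $d-gd'\in Ke$, then $d-gd'=\varpi(s_0\cdot\lambda d')\,e$.
\end{quote}

Consider the map
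\[
\Psi(x,y)=(x-gy\bmod Re,\ \lambda y)\in(R^n/Re)\times R^{k+1}.
\]
Its reduction is bijective on $\bar V\times\bar V'$. By Step 2, $\Psi$ is an isometry of $X\times X'$ onto the target, and it carries $\mu$ to Haar measure. We use $(z,t)=\Psi(x,y)$ as coordinates.

Choose a linear form $\xi\colon R^n\to R$ with $\xi(e)=1$ whose reduction kills $\bar V+\bar g\bar V'$. On $X\times X'$ the function $\xi(x-gy)$ is $\e$-Lipschitz. So it equals $h_0+\varpi Q(z,t)$, where $h_0$ is a constant and $Q$ is $1$-Lipschitz.

For $s\in R^{k+1}$ define $g_s$ in the same class by $g_sy=gy+\varpi(s\cdot\lambda y)e$. In our coordinates $\pi_{g_s}$ becomes
\[
(z,t)\mapsto\bigl(z,\ h_0+\varpi(Q(z,t)-s\cdot t)\bigr).
\]

Let $J^*(g)$ be the largest value of $J(g)$ for which \eqref{eq:adm} holds at $g$. It is bounded, and it is an infimum of locally constant functions, so it is upper semicontinuous. Also $J\le J^*$ almost everywhere.

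Let $P\subset R^{k+1}$ be a ball of radius $r$, and let $\Delta\subset K$ be a ball. Apply \eqref{eq:adm} to the product of a very small ball around $z$ with $h_0+\varpi\Delta$. This gives, for every $z$,
\begin{equation}\label{eq:slice}
J^*(g_s)\,\bigl|\{t\in P:Q(z,t)-s\cdot t\in\Delta\}\bigr|\le\e r^k|\Delta|.
\end{equation}

Choose $s_0$ to minimize the supremum over $z$ of the Lipschitz constant of $t\mapsto Q(z,t)-s_0\cdot t$, and call the minimum $\delta$. Statement $(*)$ follows if $\delta=0$. To estimate $\int J^*(g_s)\,ds$ we may translate $s$ and assume $s_0=0$. Then \eqref{eq:slice} gives
\[
J^*(g_s)\le\e\max(\delta,|s|).
\]

Suppose $\delta=\e^j>0$. For all $z$, $t_0$ and $i\ge0$ consider the function
\[
\varphi(\bar t)=\varpi^{-i-j}\bigl(Q(z,t_0+\varpi^it)-Q(z,t_0)\bigr)\bmod\varpi .
\]
By the minimality of $\delta$, these functions are not all the same linear form. By \eqref{eq:slice} we have $J^*(g_{\varpi^js})\le\e\delta/M_\varphi(\bar s)$ for each of them. Lemma~\ref{lem:affinefn} then yields
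\[
\int_{|s|\le\delta}J^*(g_s)\,ds\le\e\delta\,(\e\delta)^{k+1}(q^{k+1}-1)=\e\int_{|s|=\delta}|s|\,ds<\e\int_{|s|\le\delta}|s|\,ds.
\]

So in all cases
\[
\int_{R^{k+1}}J^*(g_s)\,ds\le\e\int_{R^{k+1}}|s|\,ds=\frac{1-\rho}{q-\rho},
\]
and the inequality is strict if $\delta>0$. By \eqref{eq:J1}, the mean of the left side over $g$ in the class is at least the right side. So the set of $g$ where the inequality is strict is null. It is also open, by upper semicontinuity, so it is empty. This proves $(*)$.

\medskip
\emph{Step 4: the graphs are affine.}
Fix $h\in V$ and $h'\in V'$ of norm one. For $x\in V$, $y\in V'$ and nonzero $t\in R$, consider the pair
\[
(d,d')=\Bigl(h+\frac{\psi(x+th)-\psi(x)}t,\ h'+\frac{\psi'(y+th')-\psi'(y)}t\Bigr).
\]
We claim that it does not depend on $(x,y,t)$. If it does, it takes two values $(d,d')$ and $(d+\theta e,d'+\theta'e')$, where $e\in U$ and $e'\in U'$ have norm one and $(\theta,\theta')\ne0$. After rescaling $e$ by a unit we may assume $\theta\ne\theta'$.

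There is $g\in\GL_n(R)$ with
\[
gd'=d,\qquad ge'=e,\qquad\cork\bar g=1,\qquad\bar e\notin\bar V+\bar g\bar V'.
\]
To construct it, take a basis of $R^n$ consisting of $d$, of $a-1$ vectors of $V$, of $e$, and of $n-a-1$ vectors of $U$. Take a similar basis for $d',V',e',U'$. Let $g$ send $d'$ to $d$ and $e'$ to $e$. Let it send $k$ of the vectors of $V'$ to vectors of $V$, and the other $b-1-k=n-a-1$ to the vectors of $U$. Let it send the vectors of $U'$ to the remaining vectors of $V$.

Apply $(*)$ with this $g$ and $e$. The first value gives $s_0\cdot\lambda d'=0$. Since $\lambda e'=0$, the second gives $(\theta-\theta')e=0$. This contradiction proves the claim.

It follows that $\psi-\psi(0)$ and $\psi'-\psi'(0)$ are additive and $R$-homogeneous. So $X$ and $X'$ are affine. Now \eqref{eq:adm} with $C=R^{2n}$ gives $J\le\Jac_{T,T'}$ almost everywhere. Both sides have mean $c$, so they agree almost everywhere.
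\end{proof}

\subsection{Rectifiability}

\begin{proposition}\label{prop:rect}
Let $(\alpha,\beta)$ be a dominating pair of nonzero measures on compact sets $A,B\subset K^n$. Assume that their lower $a$- and $b$-densities are at least $1$ almost everywhere. Then $I(A,B)\le c\,\alpha(A)\beta(B)$. If equality holds, then $a,b$ are integers, and $\alpha,\beta$ are concentrated on countably many $C^1$ pieces of dimensions $a,b$.
\end{proposition}

\begin{proof}
Consider a typical point $w=(x,y)$ with $\E J_w>0$. The masses of $\alpha_{x,m}$ and $\beta_{y,m}$ are bounded below, and their product is bounded above. So both sequences are relatively compact. By Lemma~\ref{lem:blowup}, Proposition~\ref{prop:flat} applies to every limit pair, with $J=J_w$. Hence $\E J_w\le c$, and \eqref{eq:IJ} gives the inequality.

If equality holds, then $\E J_w=c$ almost everywhere. Every limit pair then consists of the Haar measures on $T\cap R^n$ and $T'\cap R^n$, for linear subspaces with $\Jac_{T,T'}=J_w$ almost everywhere. By Lemma~\ref{lem:linalg}, these subspaces do not depend on the subsequence. So for almost every $x$ the whole sequence $\alpha_{x,m}$ converges to the Haar measure on $T_x\cap R^n$, for some subspace $T_x$.

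By the theorems of Egorov and Lusin, $\alpha$ is concentrated on countably many compact sets $F$ with three properties. The convergence is uniform on $F$; the limit is continuous on $F$; and $\alpha(B(x,r))\ge r^a/2$ for all $x\in F$ and all $r\le r_0(F)$.

Let $y_i,z_i\to x$ in $F$, with $|y_i-z_i|=\e^{m_i}$. Then $\alpha_{z_i,m_i}$ converges to the Haar measure on $T_x\cap R^n$. By the lower bound, every limit point of $\varpi^{-m_i}(y_i-z_i)$ lies in the support of this measure, hence in $T_x$. So $F$ is a $C^1$ piece. The same argument applies to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:product} and Lemma~\ref{lem:density}, Proposition~\ref{prop:rect} applies to $\alpha=\Pa^a|_A$ and $\beta=\Pa^b|_B$. This gives the inequality, and shows that equality implies rectifiability. The converse is Proposition~\ref{prop:smooth}.
\end{proof}

\section{Complementary dimensions}

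In this section $k=0$, the compact set $A\subset K^n$ has finite $\Ha^a$ measure, and $B$ is a $C^1$ piece of dimension $b$ and positive measure. Put $\alpha=\Ha^a|_A$ and $\beta=\Ha^b|_B$. This pair is dominating by \eqref{eq:product}. Almost everywhere, $\alpha$ has upper density $1$ and $\beta$ has density $1$.

The density of $\alpha$ may be close to $1$ only at rare scales, so we can no longer sum over scales. We use instead the following form of the Besicovitch--Federer theorem. The second half of its proof adapts \cite[Lemma 15.14]{Mattila}.

\begin{proposition}\label{prop:BF}
For almost every $g$, the measure $\iota_g$ is concentrated on countably many compact sets on each of which $\pi_g$ is bi-Lipschitz.
\end{proposition}

\begin{proof}
For $w\in E$ and $i,l\ge1$ put
\[
\Gamma_{i,l}(w,g)=q^{(i+l)n}\mu\{w':|w'-w|=\e^i,\ |\pi_g(w'-w)|\le\e^{i+l}\}.
\]
As in Lemma~\ref{lem:super}, this is a martingale in $l$ with respect to $g\bmod\varpi^l$. Moreover $\Gamma_{i,l+1}\le q^n\Gamma_{i,l}$. Let $\Omega_N(w)$ be the set of $g$ such that, for every $i\ge N$, this martingale is bounded by $N$ and tends to $0$.

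Fix $g$. For almost every $z$, the fiber $E\cap\pi_g^{-1}(z)$ is finite, and the maximal function of $(\pi_g)_*\mu$ is finite at $z$. If $w$ lies in such a fiber, the numbers $\Gamma_{i,l}(w,g)$ are bounded. For each large $i$ they vanish for large $l$, by the compactness of $E$. So for $\iota_g$-almost every $w$ we have $g\in\Omega_N(w)$ for some $N$.

Now fix $w$, and let $g\in\Omega_N(w)$ and $i\ge N$. Start the martingale at time $l$, and stop it when it first exceeds $N$. The stopped martingale is bounded by $q^nN$ and tends to $0$ on $\Omega_N(w)$. Therefore
\[
\Gamma_{i,l}(w,g)\le q^nN\cdot\operatorname{Prob}\bigl(\Omega_N(w)^c\bigm|g\bmod\varpi^l\bigr).
\]
The right side does not depend on $i$, and it tends to $0$ for almost every $g\in\Omega_N(w)$. Recall that $\iota_g\le\mu$. By Fubini's theorem, for almost every $g$ the measure $\iota_g$ is concentrated on the union of the sets
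\[
E_{N,l}=\{w\in E:\Gamma_{i,l}(w,g)\le1/4\text{ for all }i\ge N\}.
\]

By exhaustion, it remains to show that every compact $F\subset E_{N,l}$ with $\mu(F)>0$ has a subset of positive measure on which $\pi_g$ is bi-Lipschitz. Since $\mu$ has upper density $1$, we may assume that $F$ lies in a ball of radius $r\le\e^N$ and that $\mu(F)>r^n/2$.

Call distinct points $w,w'\in F$ \emph{neighbors} if $|\pi_g(w-w')|\le\e^l|w-w'|$. Suppose $w$ has a neighbor. Take a farthest one $w'$, at distance $\e^i$, and put $\Delta_w=B(\pi_gw,\e^{i+l})$. By maximality, every point of $F\cap\pi_g^{-1}\Delta_w$ is within $\e^i$ of $w$. It is therefore at distance exactly $\e^i$ from $w$ or from $w'$. Hence
\[
\mu(F\cap\pi_g^{-1}\Delta_w)\le|\Delta_w|/2.
\]
The maximal balls $\Delta_w$ are disjoint and lie in one ball of radius $r$. So the points with a neighbor have measure at most $r^n/2$. The remaining points have positive measure, and $\pi_g$ is bi-Lipschitz on them.
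\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $w=(x,y)$ and $\theta_m=\alpha_{x,m}(R^n)$. We first show that two properties hold for almost every $(g,w)$ with $J_w(g)>0$.
\begin{enumerate}
\item[(i)] For some $l$, the measure $\mu_{w,m}\times\mu_{w,m}$ of the set $\{|w'-w''|=1,\ |\pi_g(w'-w'')|\le\e^l\}$ tends to $0$.
\item[(ii)] The sequence $\theta_m$ has finitely many limit points, all positive.
\end{enumerate}

By Proposition~\ref{prop:BF}, we may assume that $w$ is a $\mu$-density point of a compact set $F$ whose distinct points satisfy $|\pi_g(w'-w'')|>\e^l|w'-w''|$. This gives (i).

We may also assume that $w$ is a Lebesgue point of $d\iota_g/d\mu$, and that $\pi_gw$ is a density point of $\pi_gF$. The set $\pi_g(F\cap B(w,\e^m))$ is the intersection of $\pi_gF$ with some number $n_m\ge1$ of balls of radius $\e^{m+l}$ inside $B(\pi_gw,\e^m)$. Its Haar measure is $\iota_g(F\cap B(w,\e^m))$. Hence
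\[
J_w(g)\,\theta_m=n_m\e^{ln}+o(1).
\]
Since $\theta_m$ is bounded, (ii) follows.

Now take a typical $w$ with $\E J_w>0$. Take any limit of $(\alpha_{x,m},\beta_{y,m})$ along a subsequence with $\theta_m\to1$, and use the notation of Section~\ref{sec:digits} for this limit. By Lemma~\ref{lem:blowup} we have $u_0=v_0=v_1=1$ and $u_1\le1$.

For almost every $g$ with $J_w(g)>0$, property (i) shows that different children of $R^{2n}$ have mutually singular projections. So $Z_0=Z_1$, and
\[
W_0=(1-\e)Z_0\le\frac{1-\e}{J_w(g)}.
\]
Lemmas~\ref{lem:super} and~\ref{lem:finite} now give
\[
\E J_w\le(1-\e)\,\E\frac1{W_0}\le\frac{(1-\e)(1-\e^{n+1})}{(1-\sigma u_1)(1-\tau)}\le c.
\]
With \eqref{eq:IJ}, this proves the inequality.

Suppose equality holds and $\alpha\ne0$. Then, at almost every $w$, we have $u_1=1$ for every limit as above. So every child of $R^n$ has mass $0$ or $\e^a$ in the limit. By (ii), the child containing $0$ has positive mass. Thus $\theta_{m_i}\to1$ implies $\theta_{m_i+1}\to1$.

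By (ii), the limit point $1$ is isolated, so $\theta_m\to1$. Hence $\alpha$ has lower density $1$ almost everywhere, and Proposition~\ref{prop:rect} shows that $A$ is $\Ha^a$-rectifiable. The converse is Proposition~\ref{prop:smooth}.
\end{proof}

\section{How many zeroes does a random Lipschitz function have?}\label{sec:app}

\begin{corollary}
Let $0<a<n$ be integers, and let $F=(F_1,\dots,F_n)\colon R^a\to R^n$ be injective and $\Lambda$-Lipschitz. Let $\zeta_{ij}$ be independent and uniform in $R$. The expected number of solutions $t\in R^a$ of the system
\[
\zeta_{i0}+\zeta_{i1}F_1(t)+\dots+\zeta_{in}F_n(t)=0,\qquad i=1,\dots,a,
\]
is at most $\Ha^a(F(R^a))/[a]$, and hence at most $\Lambda^a/[a]$. It equals $\Ha^a(F(R^a))/[a]$ if and only if $F(R^a)$ is $\Ha^a$-rectifiable.
\end{corollary}

\begin{proof}
The map $x\mapsto[1:x]$ embeds $R^n$ isometrically in $\P^n$. The equations almost surely define a subspace of codimension $a$, and its law is $G$-invariant. Apply Theorem~\ref{thm:C} with $A=F(R^a)$ and $B=\P^{n-a}$.
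\end{proof}

Take $K=\Qp$, $d\ge2$ and $F(t)=\bigl(\binom t1,\dots,\binom td\bigr)$. The identity
\[
\binom{t+h}j-\binom tj=\sum_{i=1}^j\frac hi\binom{h-1}{i-1}\binom t{j-i}
\]
shows that $F$ is $\Lambda$-Lipschitz with $\Lambda=p^{\lfloor\log_pd\rfloor}$. The bound $\Lambda/[1]$ is then exactly Evans' value. So no injective family of $\Zp$-valued functions with this Lipschitz constant has more zeroes on average than the Mahler basis.

\end{document}
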